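\documentclass{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}

\title[Undistorted purely pseudo-Anosov groups: a short proof]{A short proof that undistorted purely pseudo-Anosov groups are convex cocompact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bestvina, Bromberg, Kent, and Leininger named in the title.
\end{abstract}

\maketitle

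\section{Introduction}

Throughout, $S$ is a connected, orientable surface of finite type with $\chi(S)<0$, and $\Mod(S)$ is its mapping class group. We exclude the thrice-punctured sphere, for which $\Mod(S)$ is finite and there is nothing to prove. Following Farb and Mosher \cite{FM}, one calls $G<\Mod(S)$ \emph{convex cocompact} when it has a quasi-convex orbit in Teichm\"uller space. For closed $S$, these are exactly the subgroups whose associated extension by $\pi_1(S)$ is word hyperbolic \cite{FM,Ham}.

Such a group is finitely generated, and it is \emph{purely pseudo-Anosov}: each of its elements has finite order or is pseudo-Anosov. The following question goes back to \cite{FM}.

\begin{question}\label{Q:FM}
Do these two properties force a subgroup of $\Mod(S)$ to be convex cocompact?
\end{question}

The answer is yes inside various special subgroups of $\Mod(S)$; see for instance \cite{KLS,DKL,KMT}. Bestvina, Bromberg, Kent, and Leininger \cite{BBKL} showed that it is yes whenever $G$ is \emph{undistorted}, that is, whenever the inclusion $G\to\Mod(S)$ is a quasi-isometric embedding. Our purpose is to give a short proof of their theorem.

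\begin{maintheorem}[\cite{BBKL}]
The convex cocompact subgroups of $\Mod(S)$ are precisely those that are finitely generated, undistorted, and purely pseudo-Anosov.
\end{maintheorem}

We deduce it from an inequality that needs no hypothesis on distortion. Write $\|\cdot\|$ for word length in $\Mod(S)$ and $|\cdot|$ for word length in $G$, each with respect to a fixed finite generating set. Write $d_S$ for distance in the curve graph $\C(S)$.

\begin{theorem}[Word Length Inequality]\label{T:inequality}
Let $G<\Mod(S)$ be finitely generated and purely pseudo-Anosov, and let $\alpha$ be a curve. For every $\epsilon>0$ there is $C>0$ such that
\[ \|g\|\le \epsilon|g|+C\,d_S(\alpha,g\alpha)+C \qquad\text{for all } g\in G.\]
\end{theorem}

The proof in \cite{BBKL} selects one class in the Bestvina--Bromberg--Fujiwara partition of the subsurfaces \cite{BBF}, orders its members, and groups them into blocks that fill proper subsurfaces. It then applies a criterion for reducibility, which is proved by a minimal complexity argument with the marking graphs of subsurfaces. Cashen, Chu, and Tao \cite[Theorem 5.43]{CCT} recently proved an analogue for Coxeter groups by an argument of similar structure. The proof below uses only some of the standard results quoted in \cite{BBKL}. It needs no partition, no ordering, no filled subsurfaces, and no marking graphs of subsurfaces.

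Two ideas are taken from \cite{BBKL}. One is the pigeonhole argument of \cite[Proposition 3.1]{BBKL}, which plays the finitely many large projections of short words against the absence of reducible elements. The other is the use of Behrstock's inequality to limit the subsurfaces in which a path can advance at a given moment \cite[Lemma 4.3]{BBKL}. The construction in \S\ref{S:counting} is a bare version of the hierarchies of Masur and Minsky \cite{MM}, and amounts to iterating the large links axiom of \cite{BHS}. What we add is the estimate in Proposition~\ref{P:sums}, which treats an arbitrary family of subsurfaces at once, and the induction that it makes possible.

\medskip
\noindent{\bf Outline.}
As in \cite{BBKL}, convex cocompactness is detected by the following result of Kent--Leininger \cite{KL} and Hamenst\"adt \cite{Ham}.

\begin{proposition}[Curve Graph Criterion]\label{P:criterion}
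Fix a curve $\alpha$. Then $G<\Mod(S)$ is convex cocompact exactly when $G$ is finitely generated and $g\mapsto g\alpha$ embeds $G$ quasi-isometrically in $\C(S)$.
\end{proposition}

If $G$ is undistorted, then for small $\epsilon$ the term $\epsilon|g|$ in Theorem~\ref{T:inequality} can be absorbed into the left side, and the criterion applies. So the work is to prove Theorem~\ref{T:inequality}.

By Theorem~\ref{T:distance} (Distance Formula), $\|g\|$ is bounded by a sum of subsurface projection distances. Proposition~\ref{P:sums} (Sums of Projections) says that any $k$ proper subsurfaces together contribute at most $\epsilon|g|+Ak$, where $A$ does not depend on $g$ or on the subsurfaces. Proposition~\ref{P:generations} (Generations) arranges the relevant subsurfaces in boundedly many generations, beginning with $\{S\}$, so that the size of each generation is controlled by the contribution of the previous one. Applying these two statements alternately proves the inequality.

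\section{Preliminaries}\label{S:prelim}

We use the language of \cite{MM}. Curves are simple, closed, essential, and nonperipheral, and curves and subsurfaces are taken up to isotopy. A surface $Y$ of genus $\gamma$ with $p$ punctures and boundary components in total has \emph{complexity} $\xi(Y)=3\gamma-3+p$. We abbreviate $\xi=\xi(S)\ge1$.

A \emph{subsurface} is either an annular neighborhood of a curve, or a component of complexity at least $1$ of the complement of a possibly empty multicurve. It is \emph{proper} if it is not $S$. In that case its boundary $\partial Y$ is regarded as a nonempty multicurve. We write $Y\subsetneq W$ when $W$ is not an annulus and $Y$ is a proper subsurface of $W$ in this same sense. In particular, if $Y$ is an annulus then its core is nonperipheral in $W$. A multicurve \emph{cuts} $Y$ if it cannot be isotoped off $Y$.

Each subsurface $Y$ has a connected curve graph $\C(Y)$, with the usual conventions for annuli and for $\xi(Y)=1$. A \emph{marking} always means a complete clean marking of $S$. If $a$ is a marking, or a multicurve that cuts $Y$, it has a nonempty projection $\pi_Y(a)\subset\C(Y)$. For a marking $\mu$, the set $\pi_S(\mu)$ is its underlying pants decomposition. Put
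\[ d_Y(a,b)=\diam_{\C(Y)}\big(\pi_Y(a)\cup\pi_Y(b)\big).\]
This satisfies the triangle inequality, and $d_{fY}(fa,fb)=d_Y(a,b)$ for all $f\in\Mod(S)$.

Each of the next four statements holds for all sufficiently large $B$, depending only on $S$. We fix one $B\ge1$ that serves for all of them. The first is from \cite[\S2]{MM}, and the second is \cite[Theorem 4.3]{Beh}.

\begin{proposition}[Bounded Diameter]\label{P:diameter}
For every marking $\mu$ and subsurface $Y$, we have $d_Y(\mu,\mu)\le B$.
\end{proposition}

\begin{proposition}[Behrstock Inequality]\label{P:Behrstock}
Let $Y$ and $Z$ be proper subsurfaces whose boundaries intersect essentially. Then every marking $\mu$ satisfies $d_Y(\mu,\partial Z)\le B$ or $d_Z(\mu,\partial Y)\le B$.
\end{proposition}

The third is \cite[Theorem 3.1]{MM} applied in $W$, together with the fact that $\pi_Y\circ\pi_W$ agrees with $\pi_Y$ up to bounded error where it is defined \cite[Lemma 2.12]{BKMM}.

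\begin{proposition}[Bounded Geodesic Image]\label{P:BGI}
Let $Y\subsetneq W$, and let $\mu,\nu$ be markings with $d_Y(\mu,\nu)>B$. Then every geodesic in $\C(W)$ from a vertex of $\pi_W(\mu)$ to a vertex of $\pi_W(\nu)$ has a vertex that does not cut $Y$.
\end{proposition}

The fourth is the part of the Masur--Minsky distance formula that we need \cite[Theorem 6.12 and \S7]{MM}.

\begin{theorem}[Distance Formula]\label{T:distance}
For every marking $\mu$ there is $\kappa\ge1$ such that, for each $f\in\Mod(S)$, the set $\Omega(f)=\{Y\mid d_Y(\mu,f\mu)>B\}$ is finite and
\[ \|f\|\le\kappa+\kappa\sum_{Y\in\Omega(f)}d_Y(\mu,f\mu).\]
\end{theorem}

We also use the Nielsen--Thurston classification, and the fact that $\Mod(S)$ has a torsion-free subgroup of finite index; see \cite{Iva}.

\section{Sums of projections}\label{S:sums}

\begin{proposition}[Sums of Projections]\label{P:sums}
Let $G<\Mod(S)$ be finitely generated and purely pseudo-Anosov, and let $\mu$ be a marking. For every $\epsilon>0$ there is $A>0$ such that
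\[ \sum_{Y\in\Y}d_Y(\mu,g\mu)\le\epsilon|g|+A\cdot\#\Y \]
for all $g\in G$ and all finite sets $\Y$ of proper subsurfaces.
\end{proposition}

The idea is to travel from the identity to $g$ in steps of a large length $L$. In any one subsurface, all but boundedly many steps have size at most $B$, and the exceptional steps account for the term $A\cdot\#\Y$. At any one moment, only boundedly many subsurfaces are partway through being crossed. The ordinary steps therefore contribute a bounded multiple of $|g|/L$ in total.

The second of these assertions is a standard consequence of Behrstock's inequality. Say that $Y$ \emph{separates} three markings if all three of their pairwise $d_Y$--distances exceed $2B$.

\begin{lemma}[Three Markings]\label{L:three}
There is $P$, depending only on $S$, such that any three markings are separated by at most $P$ proper subsurfaces.
\end{lemma}

\begin{proof}
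Suppose $\partial Y$ and $\partial Z$ intersect essentially. Each of the three markings satisfies one of the two inequalities in Proposition~\ref{P:Behrstock} (Behrstock Inequality), so two of them satisfy the same one. These two are at distance at most $2B$ in $Y$ or in $Z$. Hence $Y$ and $Z$ do not both separate.

It follows that the boundaries of all the separating subsurfaces lie in a single pants decomposition. Each such subsurface is an annulus about one of its $\xi$ curves, or a component of the complement of some subset of these curves. So we may take $P=\xi+2^\xi(\xi+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sums}]
Fix an integer $L\ge BP/\epsilon$. Let $\F$ be the set of proper subsurfaces $Z$ such that $d_Z(\mu,h\mu)>B$ for some $h\in G$ with $|h|\le L$. It is finite by Theorem~\ref{T:distance} (Distance Formula), so there is $D>0$ with $d_Z(\mu,h\mu)\le D$ whenever $Z\in\F$ and $|h|\le L$.

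An element of $G$ that preserves a proper subsurface is not pseudo-Anosov, so it has finite order. Since $\Mod(S)$ is virtually torsion-free, $\Stab_G(Z)$ is finite for each $Z\in\F$. Put
\[ N=\sum_{Z\in\F}\#\Stab_G(Z) \qquad\text{and}\qquad A=5B+ND.\]
For any $Y$ and $Z$, the set $\{h\in G\mid h^{-1}Y=Z\}$ is empty or a coset of $\Stab_G(Z)$. Thus, for any $Y$, at most $N$ elements $h\in G$ satisfy $h^{-1}Y\in\F$.

Given $g\in G$, let $m=\lceil |g|/L\rceil$ and choose a geodesic from the identity to $g$ in the Cayley graph of $G$. For $0\le j\le m$, let $h_j$ be its vertex at distance $\min\{jL,|g|\}$ from the identity, and set $\mu_j=h_j\mu$. The $h_j$ are distinct, $|h_{j-1}^{-1}h_j|\le L$, and $\mu_0=\mu$, $\mu_m=g\mu$. For a proper subsurface $Y$, the quantity
\[ d_Y(\mu_{j-1},\mu_j)=d_{h_{j-1}^{-1}Y}(\mu,h_{j-1}^{-1}h_j\mu) \]
is at most $B$ unless $h_{j-1}^{-1}Y\in\F$. This exception occurs for at most $N$ values of $j$, and then the quantity is at most $D$. Consequently
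\begin{equation}\label{E:steps}
\sum_{j=s+1}^{t}d_Y(\mu_{j-1},\mu_j)\le B(t-s)+ND \qquad\text{for all } 0\le s\le t\le m.
\end{equation}

Let $T(Y)$ be the set of indices $0<j<m$ such that $Y$ separates $\mu_0,\mu_j,\mu_m$. We claim that
\begin{equation}\label{E:one}
d_Y(\mu_0,\mu_m)\le B\cdot\#T(Y)+A.
\end{equation}
We may assume $d_Y(\mu_0,\mu_m)>2B$. Let $s$ be the last index with $d_Y(\mu_0,\mu_s)\le2B$, and let $t\ge s$ be the first index from $s$ on with $d_Y(\mu_t,\mu_m)\le 2B$. Both exist by Proposition~\ref{P:diameter} (Bounded Diameter). Every $j$ with $s<j<t$ lies in $T(Y)$, so $t-s\le\#T(Y)+1$. The triangle inequality and \eqref{E:steps} give
\[ d_Y(\mu_0,\mu_m)\le 2B+\big(B(t-s)+ND\big)+2B\le B\cdot\#T(Y)+A,\]
as claimed.

There are at most $|g|/L$ indices $0<j<m$. By Lemma~\ref{L:three} (Three Markings), each belongs to $T(Y)$ for at most $P$ subsurfaces $Y$. Summing \eqref{E:one} over $\Y$, we obtain
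\[ \sum_{Y\in\Y}d_Y(\mu,g\mu)\le \frac{BP}{L}\,|g|+A\cdot\#\Y\le\epsilon|g|+A\cdot\#\Y.\qedhere\]
\end{proof}

\section{Counting subsurfaces}\label{S:counting}

To use Proposition~\ref{P:sums} we must control the number of subsurfaces in the sum. The group $G$ plays no role here.

\begin{proposition}[Generations]\label{P:generations}
For any markings $\mu$ and $\nu$, there are finite sets $\Y_1,\dots,\Y_\xi$ of proper subsurfaces such that, with $\Y_0=\{S\}$,
\begin{enumerate}
\item[(i)] $\displaystyle \#\Y_{i+1}\le3\sum_{W\in\Y_i}\big(d_W(\mu,\nu)+1\big)$ for $0\le i<\xi$, and
\item[(ii)] every subsurface $Y$ with $d_Y(\mu,\nu)>B$ belongs to $\Y_0\cup\dots\cup\Y_\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each nonannular subsurface $W$, choose a geodesic in $\C(W)$ from a vertex of $\pi_W(\mu)$ to a vertex of $\pi_W(\nu)$. It has at most $d_W(\mu,\nu)+1$ vertices. For each of these vertices $\beta$, take the annulus about $\beta$ and the components of $W-\beta$ of complexity at least $1$. Call the subsurfaces so obtained the \emph{children} of $W$. Annuli have no children. Let $\Y_{i+1}$ be the set of children of members of $\Y_i$. Each vertex gives at most three children, so (i) holds. A nonannular member of $\Y_i$ has complexity at most $\xi-i$, so $\Y_\xi$ consists of annuli.

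Suppose $d_Y(\mu,\nu)>B$ and $Y$ lies in no $\Y_i$. Then $Y\subsetneq S\in\Y_0$. If $Y\subsetneq W\in\Y_i$ with $i<\xi$, then by Proposition~\ref{P:BGI} (Bounded Geodesic Image) some vertex $\beta$ of the chosen geodesic in $\C(W)$ does not cut $Y$. So either $Y$ is a child of $W$, which we have excluded, or $Y\subsetneq W'$ for a child $W'\in\Y_{i+1}$. By induction, $Y\subsetneq W$ for some $W\in\Y_\xi$. This is impossible because $W$ is an annulus, and (ii) follows.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:inequality}]
Choose a marking $\mu$ whose pants decomposition contains $\alpha$. For each $g\in G$, let $\Y_0(g),\dots,\Y_\xi(g)$ be given by Proposition~\ref{P:generations} (Generations) for $\mu$ and $g\mu$, and put
\[ \sigma_i(g)=\sum_{Y\in\Y_i(g)}\big(d_Y(\mu,g\mu)+1\big).\]
Note that $1\le\sigma_0(g)\le d_S(\alpha,g\alpha)+3$. Call a function $\phi\colon G\to[0,\infty)$ \emph{small} if for every $\epsilon>0$ there is $C>0$ with $\phi(g)\le\epsilon|g|+C\sigma_0(g)$ for all $g\in G$. Finite sums and positive multiples of small functions are small. It suffices to show that $g\mapsto\|g\|$ is small.

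Certainly $\sigma_0$ is small. Suppose $\sigma_i$ is small, where $i<\xi$, and let $\epsilon>0$. Take $A$ from Proposition~\ref{P:sums} (Sums of Projections) for $\epsilon/2$. That proposition and Proposition~\ref{P:generations}(i) give
\[ \sigma_{i+1}(g)\le\frac\epsilon2|g|+(A+1)\cdot\#\Y_{i+1}(g)\le\frac\epsilon2|g|+3(A+1)\,\sigma_i(g).\]
Since $3(A+1)\sigma_i$ is small, the last term is at most $\frac\epsilon2|g|+C\sigma_0(g)$ for some $C$ independent of $g$. Hence $\sigma_{i+1}$ is small, and by induction so are all of $\sigma_0,\dots,\sigma_\xi$. Finally, Theorem~\ref{T:distance} (Distance Formula) and Proposition~\ref{P:generations}(ii) give
\[ \|g\|\le\kappa+\kappa\sum_{i=0}^{\xi}\sigma_i(g)\le2\kappa\sum_{i=0}^{\xi}\sigma_i(g),\]
so $g\mapsto\|g\|$ is small.
\end{proof}

\begin{maintheorem}
The convex cocompact subgroups of $\Mod(S)$ are precisely those that are finitely generated, undistorted, and purely pseudo-Anosov.
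\end{maintheorem}

\begin{proof}
Fix a curve $\alpha$. We use repeatedly that the orbit maps of a finitely generated group acting by isometries are Lipschitz.

Let $G$ be convex cocompact. By Proposition~\ref{P:criterion} (Curve Graph Criterion), $G$ is finitely generated and $|g|\le K\,d_S(\alpha,g\alpha)+K$ for some $K$ and all $g\in G$. Since $d_S(\alpha,g\alpha)$ is at most a constant times $\|g\|$, the group $G$ is undistorted. The same inequality shows that an element of infinite order has unbounded orbits in $\C(S)$. No nontrivial power of it can fix a curve, so it is pseudo-Anosov.

Conversely, let $G$ be finitely generated, undistorted, and purely pseudo-Anosov. Choose $\lambda>0$ with $|g|\le\lambda\|g\|$ for all $g\in G$. Theorem~\ref{T:inequality} (Word Length Inequality), with $\epsilon=1/(2\lambda)$, gives
\[ |g|\le\tfrac12|g|+\lambda C\,d_S(\alpha,g\alpha)+\lambda C.\]
Thus $|g|\le2\lambda C\,(d_S(\alpha,g\alpha)+1)$ for all $g\in G$. The orbit map $g\mapsto g\alpha$ is therefore a quasi-isometric embedding, and $G$ is convex cocompact by Proposition~\ref{P:criterion}.
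\end{proof}

\end{document}
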